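# A short proof of the limiting directions of reduced random walks in types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aas, Ayyer, Linusson and Potka determined the limiting direction of Lam's reduced random walk in the affine Weyl groups of types B, C and D. We give a short proof that treats the three types together. Each tail sum of the coordinates of the direction is, up to a constant, a ratio of two partition functions, and these are telescoping sums of binomial coefficients. The proof also covers the two remaining weightings, and it establishes a coincidence between types $C_n$ and $D_{n+1}$ that those authors observed numerically.

## 1. The theorem

### Setting

Let $W$ be the Weyl group of type $C_n$ or $B_n$ ($n\ge2$), or of type $D_n$ ($n\ge3$), acting on $\mathbb R^n$ by signed permutations. Write $x\succ0$ if the last nonzero coordinate of $x$ is positive. This picks out the positive roots.

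The walls of the fundamental alcove have outward normals $\gamma_0,\dots,\gamma_n$. Here $\gamma_i=e_i-e_{i+1}$ for $1\le i<n$, and the other two are given in the table.

| type | $\gamma_0$ | $\gamma_n$ | weights $(a_0,\dots,a_n)$ |
|---|---|---|---|
| C | $-e_1$ | $e_n$ | $(1,\dots,1)$, the dual Kac labels |
| B | $-e_1$ | $e_{n-1}+e_n$ | $(2,\dots,2,1,1)$, the Kac labels |
| D | $-e_1-e_2$ | $e_{n-1}+e_n$ | $(1,1,2,\dots,2,1,1)$, the Kac labels |

In each case $\gamma_n$ is the coroot of the highest root, and

$$\sum_{i=0}^n a_i\gamma_i=0. \tag{1}$$

Let $s_i\in W$ be the reflection in $\gamma_i^\perp$.

The *reduced random walk* moves from alcove to adjacent alcove and never crosses a hyperplane twice. Among the permitted walls, it chooses the one of type $i$ with probability proportional to $a_i$. Our starting point, as in [AALP, Theorem 2.1], is the following result.

**Lam's theorem** ([L, Proposition 1 and Theorems 1–2]; see Remark 5 and §5.5 there for the weights). *Consider the Markov chain on $W$ that jumps from $w$ to $s_iw$ at rate $a_i$ whenever $w^{-1}\gamma_i\succ0$. It is irreducible. Let $\pi$ be its stationary law, and put*

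$$\psi=\sum_{w:\;w^{-1}\gamma_n\succ0}\pi(w)\,w^{-1}\gamma_n. \tag{2}$$

*Almost surely the reduced walk eventually stays in one Weyl chamber. Its limiting direction is $\psi$ if this is the dominant chamber, and the corresponding $W$-image of $\psi$ otherwise.*

The problem is to evaluate (2). The answer is the main result of [AALP] (Theorems 3.1, 3.3 and 3.6).

**Theorem.** *Write $\psi=(c_1,\dots,c_n)$.*

**(C)** *In type C, $c_i=\dfrac{2i+1}{2n(2n+1)}$.*

**(B)** *In type B, $c_i=\dfrac{2i-1}{n(2n-1)}$.*

**(D)** *In type D, $c_1=0$ and $c_i=g_i-g_{i-1}$ for $2\le i\le n$, where*

$$g_m=\frac{m-1}{n+m-2}\binom{2n-3}{n-m}\frac1{Z^D_{n,m}},\qquad Z^D_{n,m}=\sum_{j=0}^{n-m}\binom{2j}{j}\binom{2n-2j-2}{n-j-m}.$$

*In particular $c_n=1/n$.*

The reducible system $D_2$ is listed in [AALP] as a special case. There $w^{-1}\gamma_2=\pm(e_1+e_2)$, and the sign flips at rate 1 in both directions. So (2) gives $(\frac12,\frac12)$ at once.

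### Previous work

The type A direction was found by Ayyer and Linusson [AL]. For types B, C and D, the only proof I know is that of [AALP]. It projects Lam's chain to two-species exclusion processes, and these to an auxiliary process, the $D^*$-TASEP. That process is lifted to a two-row chain, whose stationary law is found by a bijection and a case analysis. Motzkin path identities then give tables of two-point correlations, and $\psi$ is assembled from their row, column and hook sums. Type C relies instead on Arita's formulas [Ar] for the partition function and the density.

The proof below uses several known ideas, and proves each in the form needed.

- Aas [Aa] studied the projections of Lam's chain to parabolic quotients. He also solved the two-species chain of type C by a telescoping argument.
- The matrices $X_1,X_0,X_{-1}$, the telescoping method, and the expression of a current as a ratio of partition functions come from the matrix ansatz [DEHP, DJLS, Ar].
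- This ansatz was applied to the $D^*$-TASEP and its current in [AALP2]. That treatment uses a fourth kind of particle and separate boundary case tables. It obtains the partition function as a double sum of ballot numbers, using a normal-ordering formula from [Ar].

Among recent related papers, [MV] constructs multiline queues for the type C chain, and [BP] derives velocities from two-point correlations for a partially asymmetric walk in type A.

### What is new

Three observations shorten the proof.

1. Pairing (2) with $e_{m+1}+\dots+e_n$ gives a single current. No individual correlation has to be computed.
2. A forked end of the affine Dynkin diagram is handled by the ordinary matrix product with boundary vector $(1,0,1,0,\dots)$. The balance equations in all three types then reduce to (1). Neither the $D^*$-TASEP nor the two-row chain is needed.
3. All the partition functions telescope out of one formula, which follows from Pascal's rule.

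The complete proof is in §§2–5. It uses no result of [AALP] and no result about exclusion processes. Section 6 treats the two weightings that [AALP] only tabulates for small $n$.

## 2. Tail sums of $\psi$

Fix $0\le m\le n$. **In type D we assume $m\ge1$.** Put

$$\omega=e_{m+1}+\dots+e_n,\qquad J_m=\langle\psi,\omega\rangle=c_{m+1}+\dots+c_n.$$

The orbit $W\omega$ is the set $\Omega_{n,m}$ of words in $\{1,0,-1\}^n$ with exactly $m$ zeros.

Let $w$ follow Lam's chain and set $\tau=w\omega$, so that $\langle\gamma_i,\tau\rangle=\langle w^{-1}\gamma_i,\omega\rangle$. The vector $\omega$ pairs nonnegatively with every positive root. Hence the jump $w\to s_iw$ is allowed when $\langle\gamma_i,\tau\rangle>0$ and forbidden when $\langle\gamma_i,\tau\rangle<0$. When $\langle\gamma_i,\tau\rangle=0$, it does not move $\tau$. So $\tau$ is itself a Markov chain:

$$\tau\to s_i\tau\quad\text{at rate } a_i\quad\text{whenever }\langle\gamma_i,\tau\rangle>0. \tag{3}$$

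This chain is irreducible, being the image of an irreducible chain, and its stationary law $\mu$ is the image of $\pi$. Pairing (2) with $\omega$, and writing $t_+=\max(t,0)$, we get

$$J_m=\sum_{\tau\in\Omega_{n,m}}\mu(\tau)\,\langle\gamma_n,\tau\rangle_+. \tag{4}$$

## 3. The tail sums are ratios of partition functions

Index vectors and matrices by $0,1,2,\dots$. Let $U$ be the matrix with ones just above the diagonal and zeros elsewhere. Put

$$p=(1,0,0,0,\dots)^T,\qquad q=(1,0,1,0,\dots)^T,$$

$$X_1=I+U,\qquad X_0=pp^T,\qquad X_{-1}=I+U^T.$$

From $UU^T=I$, $Up=0$ and $Uq=U^Tq$ we obtain

$$X_1X_{-1}=X_1+X_{-1},\qquad X_1X_0=X_0,\qquad X_0X_{-1}=X_0, \tag{5}$$

$$X_1p=p,\qquad X_1q=X_{-1}q. \tag{6}$$

Let $(\ell,r)$ be $(p,p)$ in type C, $(p,q)$ in type B, and $(q,q)$ in type D. For a word $\tau$ of any length $k$ with $m$ zeros, define

$$f(\tau)=\ell^TX_{\tau_1}\cdots X_{\tau_k}\,r,\qquad Z_{k,m}=\sum_{\tau\in\Omega_{k,m}}f(\tau).$$

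All sums here are finite, because the matrices are banded and either $\ell=p$ or some factor is $X_0$. Also $f(\tau)>0$, since all entries are nonnegative and those with index $0$ equal $1$.

**Lemma 1.** *The stationary law of (3) is $\mu=f/Z_{n,m}$.*

*Proof.* For $\tau\in\Omega_{n,m}$ put

$$\Phi_i(\tau)=\begin{cases}f(\tau)&\text{if }\langle\gamma_i,\tau\rangle>0,\\ 0&\text{if }\langle\gamma_i,\tau\rangle=0,\\ -f(s_i\tau)&\text{if }\langle\gamma_i,\tau\rangle<0.\end{cases}$$

The balance equation at $\tau$ is $\sum_i a_i\Phi_i(\tau)=0$. Define $v(\tau)\in\mathbb R^n$ by

$$v_j(\tau)=\tau_j\,f(\tau\text{ with its }j\text{th letter deleted}),$$

read as $0$ when $\tau_j=0$. By (1), it suffices to prove

$$\Phi_i(\tau)=\langle\gamma_i,v(\tau)\rangle\qquad(0\le i\le n). \tag{7}$$

*Case $1\le i<n$.* Let $(x,y)=(\tau_i,\tau_{i+1})$. Then $v_i-v_{i+1}$ is obtained from $f(\tau)$ by replacing the factor $X_xX_y$ with $xX_y-yX_x$. By (5), this matrix is $X_xX_y$ if $x>y$, zero if $x=y$, and $-X_yX_x$ if $x<y$. This is (7).

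*Case $i=n$, with $\gamma_n=e_n$ and $r=p$.* By (6),

$$\Phi_n(\tau)=\tau_nf(\tau_1,\dots,\tau_{n-1},1)=\tau_nf(\tau_1,\dots,\tau_{n-1})=v_n(\tau).$$

*Case $i=n$, with $\gamma_n=e_{n-1}+e_n$ and $r=q$.* Let $\varepsilon$ change the sign of the last coordinate, so that $\gamma_n=\varepsilon\gamma_{n-1}$. By (6), the weight of a word does not depend on the sign of its last letter. Thus $f(\varepsilon\tau)=f(\tau)$ and $v(\varepsilon\tau)=\varepsilon v(\tau)$. The first case now gives

$$\Phi_n(\tau)=\Phi_{n-1}(\varepsilon\tau)=\langle\gamma_{n-1},\varepsilon v(\tau)\rangle=\langle\gamma_n,v(\tau)\rangle.$$

*Case $i=0$.* Transposing (6) gives $p^TX_{-1}=p^T$ and $q^TX_{-1}=q^TX_1$. If $\gamma_0=-e_1$ and $\ell=p$, then $\Phi_0(\tau)=-\tau_1f(-1,\tau_2,\dots,\tau_n)=-v_1(\tau)$. If $\gamma_0=-e_1-e_2$ and $\ell=q$, repeat the previous case with $\varepsilon$ changing the sign of the first coordinate, so that $\gamma_0=\varepsilon\gamma_1$. ∎

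**Lemma 2.** *In type C, $J_m=Z_{n-1,m}/Z_{n,m}$. In types B and D, $J_m=2Z_{n-1,m}/Z_{n,m}$.*

*Proof.* We use (4) and Lemma 1. In type C, $Z_{n,m}J_m$ is the total weight of the words ending in $1$. This equals $Z_{n-1,m}$, because $X_1p=p$.

In types B and D, the sign of the last letter does not affect $f$, so

$$Z_{n,m}J_m=\sum_\tau f(\tau)(\tau_{n-1}+\tau_n)_+=\sum_\tau f(\tau)(\tau_{n-1}-\tau_n)_+.$$

The ending $(1,-1)$ contributes the factor $2X_1X_{-1}=2X_1+2X_{-1}$. The endings $(1,0)$ and $(0,-1)$ together contribute $2X_0$. No other ending contributes. So the sum counts the weight of each word of $\Omega_{n-1,m}$ exactly twice. ∎

## 4. The partition functions

Let $b_n(k)=\binom{2n}{n+k}$, which is zero for $|k|>n$. Let

$$F_{n,m}=\sum_{\tau\in\Omega_{n,m}}X_{\tau_1}\cdots X_{\tau_n},$$

so that $Z_{n,m}=\ell^TF_{n,m}\,r$. The next formula is a form of the reflection principle.

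**Lemma 3.** *For all $n,m,i,j\ge0$,*

$$F_{n,m}(i,j)=\begin{cases}b_n(i-j)-b_n(i+j+2)&\text{if }m=0,\\ b_n(i+j+m)-b_n(i+j+m+2)&\text{if }m\ge1.\end{cases}$$

*Proof.* For $n=0$, both sides are the identity matrix if $m=0$ and zero otherwise. Splitting off the last letter gives

$$F_{n+1,m}=F_{n,m}(U+2I+U^T)+F_{n,m-1}X_0,$$

where $F_{n,-1}=0$. In entries, this says

$$F_{n+1,m}(i,j)=F_{n,m}(i,j-1)+2F_{n,m}(i,j)+F_{n,m}(i,j+1),$$

provided we read $F_{n,m}(i,-1)$ as $F_{n,m-1}(i,0)$.

The claimed expressions satisfy this recursion by Pascal's rule. They also obey the convention at $j=-1$. There they equal $0$ if $m=0$. If $m\ge1$ they equal $b_n(i+m-1)-b_n(i+m+1)$, which is the claimed value of $F_{n,m-1}(i,0)$. The lemma follows by induction on $n$. ∎

Since $b_n$ is even, the second formula also holds when $m=0$ and $i=0$. Multiplying by $p$ selects the index $0$. Multiplying by $q$ sums over the even indices, and the sum over $j$ telescopes. Therefore

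$$Z_{n,m}=\begin{cases}b_n(m)-b_n(m+2)&\text{in type C},\\ b_n(m)&\text{in type B},\\ b_n(m)+b_n(m+2)+b_n(m+4)+\cdots&\text{in type D}.\end{cases} \tag{8}$$

## 5. Proof of the theorem

We combine Lemma 2 with (8) and use $c_i=J_{i-1}-J_i$.

**Type C.** Here $Z_{n,m}=\frac{m+1}{n+1}\binom{2n+2}{n-m}$. Hence

$$J_m=\frac{(n+1)^2-(m+1)^2}{2n(2n+1)},\qquad c_i=\frac{2i+1}{2n(2n+1)}.$$

**Type B.** Here $Z_{n,m}=\binom{2n}{n+m}$. Hence

$$J_m=\frac{n^2-m^2}{n(2n-1)},\qquad c_i=\frac{2i-1}{n(2n-1)}.$$

**Type D.** Let $\varepsilon$ change the sign of the first coordinate. It permutes the positive roots and fixes $\gamma_2,\dots,\gamma_n$. It swaps $\gamma_0$ and $\gamma_1$, which have equal weights. So $w\mapsto\varepsilon w\varepsilon$ is an automorphism of Lam's chain, and (2) gives $\varepsilon\psi=\psi$. Thus $c_1=0$.

Lemma 2 and (8) already determine the other coordinates. It remains to put them in the stated form. For $m\ge1$, (8) reads

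$$Z_{n,m}=[z^{n-m}]\frac{(1+z)^{2n}}{1-z^2}=[z^{n-m}]\frac{(1+z)^{2n-1}}{1-z}=\sum_{k=0}^{n-m}\binom{2n-1}{k}. \tag{9}$$

This counts the walks from $0$ with $2n-1$ steps $\pm1$ that end above height $2m-2$. Cut such a walk at its last visit to that height, at time $2n-2j-2$, say. The first part can be chosen in $\binom{2n-2j-2}{n-j-m}$ ways. The rest is an up-step followed by $2j$ steps that never go below their starting height. By the classical ballot count, there are $\binom{2j}{j}$ choices for these. Hence $Z_{n,m}=Z^D_{n,m}$.

Since $(1+z)^2-4z=(1-z)^2$, equation (9) also gives

$$Z_{n,m}-4Z_{n-1,m}=[z^{n-m}](1+z)^{2n-3}(1-z)=\frac{2(m-1)}{n+m-2}\binom{2n-3}{n-m}.$$

Dividing by $2Z_{n,m}$ yields $\frac12-J_m=g_m$. So $c_i=g_i-g_{i-1}$ for $2\le i\le n$. Finally,

$$c_n=J_{n-1}=\frac{2Z_{n-1,n-1}}{Z_{n,n-1}}=\frac{2}{2n}=\frac1n.$$

This completes the proof. ∎

*Example.* In type $D_4$, for $m=1,2,3,4$ we have $Z_{4,m}=64,29,8,1$ and $Z_{3,m}=16,6,1,0$. So $J_m=\frac12,\frac{12}{29},\frac14,0$, and $\psi=(0,\frac5{58},\frac{19}{116},\frac14)$. This agrees with the table in [AALP].

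## 6. The two remaining weightings

This section is not needed for the theorem. We keep the vectors $\gamma_i$ and the definitions of $\psi$ and $J_m$, and change only the weights.

**Proposition.** *Give type $B_n$ the dual Kac labels $(1,2,\dots,2,1,1)$, or give type $C_n$ the Kac labels $(1,2,\dots,2,1)$. Then $J_0=\frac12$, and $J_m=2Z_{n-1,m}/Z_{n,m}$ for $1\le m\le n$, where*

$$Z_{n,m}=\sum_{k=0}^{n-m}\binom{2n}{k}\ \text{ in type B},\qquad Z_{n,m}=\sum_{k=0}^{n-m}\binom{2n+1}{k}\ \text{ in type C}.$$

*Consequently, with Kac labels in both types, $\psi^{D_{n+1}}=(0,\psi^{C_n})$.*

The last statement was observed numerically in [AALP, Remark 3.8].

*Proof.* The vector $u=(1,1,1,\dots)^T$ satisfies $X_1u=2u$. For $m\ge1$, take $(\ell,r)=(u,q)$ in type B and $(\ell,r)=(u,u)$ in type C.

At an end carrying $u$, the proof of (7) gives $\Phi_i=2\langle\gamma_i,v\rangle$. Doubling the weights at those ends gives a multiple of the weights in §1, so the balance equations again follow from (1). The proof of Lemma 2 gives $J_m=2Z_{n-1,m}/Z_{n,m}$, where in type C the factor 2 comes from $X_1u=2u$.

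By Lemma 3, $Z_{n,m}$ equals $\sum_{i\ge0}b_n(m+i)$ in type B and $\sum_{i\ge0}\big(b_n(m+i)+b_n(m+i+1)\big)$ in type C. These are the stated sums.

For $m=0$, run the same argument with the scalars $X_{\pm1}=2$ and $\ell=r=1$. They satisfy every relation used that does not involve $X_0$. This gives $J_0=2\cdot4^{n-1}/4^n=\frac12$.

By (9), the type C sum equals $Z^D_{n+1,m+1}$. Also $J_1=\frac12-g_1=\frac12$ in type D. Hence $J^{C_n}_m=J^{D_{n+1}}_{m+1}$ for $0\le m\le n$. Together with $c_1=0$ in type D, this proves the last statement. ∎
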